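\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Prob}{Prob}

\title{Duality, Compressions and the Entropy of Amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sayag proved that for a finitely supported measure $\lambda$ on a countable group $G$, every amenable action has the same minimal Furstenberg $(\lambda,f)$-entropy as the action of $G$ on itself. We prove this for every pair $(\lambda,f)$ for which the latter number is finite, describe these pairs explicitly, and extend the result to amenable extensions.

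We then settle Sayag's question about the converse. It is false even for exact groups: $\mathbb{Z}/2\wr F_2$ has a non-amenable action with all the minimal entropy numbers of an amenable one. It is true for groups with a co-amenable free subgroup. A matrix-valued version of the converse holds precisely for exact groups.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem of minimizing entropy over a measure class was introduced by Sayag and Shalom \cite{SS}, and was solved for amenable actions and finitely supported measures by Sayag \cite{Say}. In this paper we find the full range of his theorem (Theorem \ref{A}), and we decide whether it characterizes amenability (Theorems \ref{B}, \ref{C}, \ref{D}).

\subsection{The minimal entropy of amenable actions}

Let $G$ be a countable discrete group and $\lambda$ a probability measure on $G$. Let $f$ be a convex function on $(0,\infty)$ with $f(1)=0$. Subtracting a multiple of $t-1$ changes none of the entropies below, so we always assume $f\geq0$. A \emph{$G$-space} is a measurable space with an action of $G$ and an invariant measure class, and $M(X)$ is the set of probability measures in that class. The entropy of $\nu\in M(X)$ and the \textbf{minimal entropy number} of $X$ are
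\[
h_{\lambda,f}(\nu)=\sum_{g\in G}\lambda(g)\int_X f\Big(\frac{dg\nu}{d\nu}\Big)d\nu,
\qquad I_{\lambda,f}(X)=\inf_{\nu\in M(X)}h_{\lambda,f}(\nu).
\]
One always has $I_{\lambda,f}(X)\leq I_{\lambda,f}(G)$. The main theorem of \cite{Say} gives equality when $X$ is amenable in the sense of Zimmer and $\lambda$ is finitely supported.

We call $(\lambda,f)$ \textbf{admissible} if there is a summable function $w:G\to(0,1]$ with
\begin{equation}\label{adm}
\sum_{g\in G}\lambda(g)\Big[w(g)\,f\Big(\frac1{w(g)}\Big)+f\big(w(g^{-1})\big)\Big]<\infty .
\end{equation}
This holds whenever $\lambda$ is finitely supported. For Furstenberg's original entropy it means that $\lambda$ has finite Shannon entropy, and for the $\chi^2$-divergence it means that $\sum_g\sqrt{\lambda(g)}<\infty$.

\begin{thmx}[See Proposition \ref{finite} and Theorem \ref{main}]\label{A}
Let $G,\lambda,f$ be as above.
\begin{enumerate}
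\item If $(\lambda,f)$ is admissible, then $I_{\lambda,f}(S)=I_{\lambda,f}(G)<\infty$ for every amenable $G$-space $S$. More generally, $I_{\lambda,f}(X)=I_{\lambda,f}(Y)$ for every amenable pair $(X,Y)$.
\item If $(\lambda,f)$ is not admissible, then $I_{\lambda,f}(G)=\infty$.
\end{enumerate}
\end{thmx}

The statement about pairs answers \cite[Problem 4]{Say}. For infinitely supported $\lambda$, the case of Furstenberg's entropy with $\lambda$ of finite entropy is asserted in \cite[Section 5.1]{Say}, with an indication of proof. Theorem \ref{A} needs no growth condition on $f$.

Without admissibility the equality can fail, already for $F_2\curvearrowright\partial F_2$ (Example \ref{sharp}). For Furstenberg's entropy and non-elementary hyperbolic groups it nevertheless holds for every $\lambda$ (Proposition \ref{hyp}).

\subsection{The converse problem}

Suppose that $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for all finitely supported $\lambda$ and all $f$. Problem 6 of \cite{Say} asks whether $S$ must be amenable, and points out the interest of this question for exact groups. The answer is negative.

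\begin{thmx}[See Theorem \ref{counter}]\label{B}
Suppose that $G$ contains $A\wr F_2$ for some non-trivial group $A$. Then there is a standard, ergodic, non-amenable $G$-space $X$, with an invariant $\sigma$-finite measure, such that
\[I_{\lambda,f}(X)=I_{\lambda,f}(G)\quad\text{for every admissible }(\lambda,f).\]
In particular, this applies to the finitely generated exact group $\mathbb{Z}/2\wr F_2$.
\end{thmx}

The group $\mathbb{Z}/2\wr F_2$ is amenable-by-free. For free-by-amenable groups the answer is positive.

\begin{thmx}[See Theorem \ref{free} and Corollary \ref{coam}]\label{C}
Let $f(t)=|t-1|$, and suppose that $G$ has a co-amenable free subgroup. A $G$-space $S$ is amenable if and only if $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for all finitely supported $\lambda$. For $G=F_d$ it suffices to test the uniform measure on the generators and their inverses.
\end{thmx}

This covers virtually free groups, surface groups, free-by-cyclic groups and free products of finitely many amenable groups.

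For general groups, one recovers amenability by allowing several measures and linear combinations of their translates. For an $r\times n$ matrix $c$ over the group ring $\mathbb{R}G$, put
\[
J_c(X)=\inf_{\nu_1,\dots,\nu_n\in M(X)}\ \sum_{i=1}^r\Big\|\sum_{j=1}^n c_{ij}*\nu_j\Big\| ,
\]
where $\|\cdot\|$ is the total variation norm.

\begin{thmx}[See Theorem \ref{exact}]\label{D}
The following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item A $G$-space $S$ is amenable if and only if $J_c(S)=J_c(G)$ for all $c$.
\item Every ultralimit of uniformly quasi-invariant amenable $G$-spaces is amenable.
\end{enumerate}
Every non-exact group has a non-amenable action $S$ with $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for all admissible $(\lambda,f)$.
\end{thmx}

The implication $1\Rightarrow3$ is in \cite[Section 5.2]{Say}. Its converse completes the answer to \cite[Problem 5]{Say}.

\subsection{Duality and compressions}

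The proof in \cite{Say} realizes an amenable action through a generalized Poisson boundary and an ultralimit. We use the minimax theorem instead. Lower bounds for $I_{\lambda,f}$ are certified by bounded functions, and such functions can be transported by any equivariant positive unital map. A truncation argument, uniform over all $G$-spaces, handles unbounded divergences and infinite supports.

Theorem \ref{B} rests on a gap between the two notions being compared. Amenability concerns \emph{linear} maps, while $f$-divergences are also decreased by \emph{non-linear} maps that preserve order, scaling and mass. We construct such a map by sorting a density along infinitely many coordinates.

Several ingredients have earlier sources. The contraction property of non-linear maps is due to Crandall and Tartar \cite{CT}. Sorting along a coordinate is the compression technique of extremal set theory \cite{Frankl}. Using a left order to obtain an equivariant monotone map follows Gromov's treatment of linear isoperimetry \cite{Gromov}. Our action is a totally disconnected relative of the Gaussian actions of Marrakchi and Vaes \cite{MV}, and it is non-amenable for the reason isolated in \cite[Lemma 6.4]{MV}. Non-amenable actions with tempered Koopman representation appear in \cite{AD03,MV}; temperedness concerns only the Hellinger divergence.

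Theorem \ref{C} is a nonsingular relative of the fact that unimodular random trees of expected degree two are amenable \cite{AL}. Theorem \ref{D} builds on the criterion for amenability of actions of exact groups in \cite{BEW}. A related characterization for measure preserving actions was given by Fr\k{a}czyk \cite{Fr}; see also the work of Bevilacqua and Bowen discussed there. Entropy characterizations of amenability for a fixed \emph{stationary} measure, which is a different problem, are obtained in \cite{ALSW}.

\section{The method of duality}

In this section we determine when $I_{\lambda,f}(G)$ is finite, reduce to Lipschitz functions $f$, and prove a dual formula for $I_{\lambda,f}$.

\subsection{Recollections}

As in \cite{Say}, $G$-spaces need not be standard. Functions are real valued. We write $(g\phi)(x)=\phi(g^{-1}x)$, so that $(g\nu)(\phi)=\nu(g^{-1}\phi)$. We identify $L^1_+(X)$ with the cone of finite positive measures that are absolutely continuous with respect to the class of $X$.

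Let $\hat f(x,y)=yf(x/y)$, extended by $\hat f(0,y)=yf(0^+)$, $\hat f(x,0)=x\lim_{t\to\infty}f(t)/t$ and $\hat f(0,0)=0$. For finite positive measures $P,Q$ with densities $p,q$ with respect to a common measure, put $D_f(P\|Q)=\int\hat f(p,q)$. Then $h_{\lambda,f}(\nu)=\sum_g\lambda(g)D_f(g\nu\|\nu)$ is defined for every finite positive measure $\nu$. When $\lambda$ is fixed we write $h_f$ and $I_f$.

The function $\hat f$ is non-negative, convex and positively homogeneous, so $h_f$ is subadditive and positively homogeneous. Markov kernels decrease $D_f$. In particular, for a probability measure $\nu$ on a measurable space with a $G$-action,
\begin{equation}\label{conv}
h_f(\omega*\nu)\leq h_f(\omega)\qquad(\omega\in\ell^1_+(G)).
\end{equation}

We call $f$ \emph{tame} if it is affine near $0$ and near $\infty$. In that case $\hat f$ is Lipschitz, and $h_f$ is norm continuous on $L^1_+(X)$. So $I_f(X)$ is also the infimum of $h_f$ over all probability measures in $L^1_+(X)$.

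A factor map $X\to Y$ is an \emph{amenable pair} if there is a $G$-equivariant, positive, unital, $L^\infty(Y)$-linear map $L^\infty(X)\to L^\infty(Y)$. A $G$-space $S$ is \emph{amenable} if $(G\times S,S)$ is an amenable pair, where the action on $G\times S$ is diagonal.

We use Fan's minimax theorem \cite{Fan} in the following form. Let $C$ be a compact convex set and $M$ a convex set. If $\Psi:C\times M\to\mathbb{R}$ is continuous and concave in the first variable and convex in the second, then $\inf_M\max_C\Psi=\max_C\inf_M\Psi$.

\subsection{Admissible pairs}

\begin{prop}\label{finite}
$I_{\lambda,f}(G)<\infty$ if and only if $(\lambda,f)$ is admissible.
\end{prop}
\begin{proof}
Let $\omega\in M(G)$ have finite entropy. Right translations preserve entropy, so we may assume that $\omega$ is maximal at $e$. Put $w=\omega/\omega(e)$. In the sum
\[D_f(gw\|w)=\sum_{x\in G}\hat f\big(w(g^{-1}x),w(x)\big),\]
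the terms $x=g$ and $x=e$ are the two terms in the bracket of \eqref{adm}. For $g=e$ both vanish. Hence \eqref{adm} holds.

Conversely, let $w$ satisfy \eqref{adm}. Choose $\epsilon>0$ so that $\tau=\min(w,\epsilon)$ has mass less than $1$. It differs from $w$ at finitely many points, so it also satisfies \eqref{adm}. Let $\omega=\sum_{n\geq0}\tau^{*n}$. Since $\omega\geq\tau*\omega\geq\tau(g)\,g\omega$ for all $g$, we have
\begin{equation}\label{harnack}
\tau(g^{-1})\leq \frac{g\omega}{\omega}\leq\frac1{\tau(g)} .
\end{equation}
The function $f$ is non-increasing on $(0,1]$, and $f(t)/t$ is non-decreasing on $[1,\infty)$. So on the interval in \eqref{harnack} we have $f(t)\leq f(\tau(g^{-1}))+t\,\tau(g)f(1/\tau(g))$. Integrating against $\omega$ and summing against $\lambda$ gives $h_f(\omega)<\infty$.
\end{proof}

\begin{example}\label{examples}
\normalfont
If $f$ is tame, the bracket in \eqref{adm} is bounded, so every $\lambda$ is admissible.

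For $f(t)=t\ln t-t+1$ the bracket is $\ln(1/w(g))+O(1)$. By Gibbs' inequality, admissibility means $-\sum\lambda(g)\ln\lambda(g)<\infty$.

For $f(t)=t^p-1-p(t-1)$ with $p>1$, the bracket is $w(g)^{1-p}+O(1)$. Admissibility then means $\sum\lambda(g)^{1/p}<\infty$. Necessity follows from H\"older's inequality, and for sufficiency take $w=\lambda^{1/p}$ on the support of $\lambda$.
\end{example}

\subsection{Reduction to tame functions}

We need measures of finite entropy, close to $\delta_e$, for which convolution hardly increases entropy. The mixture $(1-\epsilon)\delta_e+\epsilon\omega$ may have infinite entropy when $f$ grows fast. We therefore cut $\omega$ off instead of scaling it.

\begin{lemma}\label{smooth}
Let $(\lambda,f)$ be admissible and $\delta>0$. There is a strictly positive $\sigma\in\ell^1(G)$ with $\|\sigma\|\geq1$ and $h_f(\sigma)<\infty$ which has the following property. For every convex $f_0$ with $0\leq f_0\leq f$, and every probability measure $\nu$ on a measurable space with a $G$-action,
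\[h_{f_0}(\sigma*\nu)\leq h_{f_0}(\nu)+\delta .\]
\end{lemma}
\begin{proof}
By Proposition \ref{finite} there is a strictly positive $w\in\ell^1(G)$ with $w(e)=1$ and $h_f(w)<\infty$. For $0<\epsilon<1$ put
\[\tau=\min(w,\epsilon),\qquad \sigma=(1-\epsilon)\delta_e+\tau .\]
In each variable separately, $\hat f$ is convex, non-negative and zero on the diagonal. So it does not increase when one variable moves towards the other, and
\[\hat f\big(\min(x,\epsilon),\min(y,\epsilon)\big)\leq\hat f(x,y).\]
For fixed $x,y>0$ the left side is zero once $\epsilon$ is small. By dominated convergence, $h_f(\tau)\to0$ as $\epsilon\to0$. Fix $\epsilon$ with $h_f(\tau)\leq\delta$. Subadditivity and \eqref{conv} give
\[h_{f_0}(\sigma*\nu)\leq(1-\epsilon)h_{f_0}(\nu)+h_{f_0}(\tau)\leq h_{f_0}(\nu)+\delta.\]

It remains to bound $h_f(\sigma)$. We have $\sigma(e)=1$, and $\sigma=\tau$ away from $e$. So for $g\neq e$, all terms of $D_f(g\sigma\|\sigma)$ are terms of $D_f(g\tau\|\tau)$, except for $\hat f(1,\tau(g))$ and $\hat f(\tau(g^{-1}),1)$. These two are finite, and for all but finitely many $g$ they are terms of $D_f(gw\|w)$. Thus $h_f(\sigma)<\infty$.
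\end{proof}

For $k\geq2$, let $f_k$ agree with $f$ on $[1/k,k]$ and be affine outside this interval. Its slopes there are the right derivative of $f$ at $1/k$ and the left derivative at $k$. Then $f_k$ is tame and $0\leq f_k\leq f$. The point of this truncation is that $f-f_k$ is convex too.

\begin{prop}\label{trunc}
If $(\lambda,f)$ is admissible, then $I_{f_k}(X)\to I_f(X)$, uniformly over all $G$-spaces $X$.
\end{prop}
\begin{proof}
Clearly $I_{f_k}(X)\leq I_f(X)$. Given $\delta>0$, take $\sigma$ from Lemma \ref{smooth}. If $\nu\in M(X)$, then $\sigma*\nu/\|\sigma\|\in M(X)$. Applying \eqref{conv} to the convex function $f-f_k$, we get
\[
I_f(X)\leq h_f(\sigma*\nu)=h_{f_k}(\sigma*\nu)+h_{f-f_k}(\sigma*\nu)\leq h_{f_k}(\nu)+\delta+h_{f-f_k}(\sigma).
\]
The last term depends on neither $X$ nor $\nu$. It tends to $0$ by dominated convergence, since $\sigma$ is strictly positive and $h_f(\sigma)<\infty$.
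\end{proof}

\subsection{Certificates}

Let $f$ be tame. Let $K_f\subset\mathbb{R}^2$ be the closed convex hull of the pairs $(a,b)$ for which $t\mapsto at+b$ is a supporting line of $f$. This set is compact, and
\[\hat f(x,y)=\max_{(a,b)\in K_f}(ax+by)\qquad(x,y\geq0).\]

\begin{definition}
A \emph{certificate} on $X$ is a family $\phi=(\alpha_g,\beta_g)_{g\in G}$ of pairs of functions in $L^\infty(X)$, with $(\alpha_g,\beta_g)\in K_f$ almost everywhere. We put
\[\Lambda\phi=\sum_{g\in G}\lambda(g)\big(g^{-1}\alpha_g+\beta_g\big)\in L^\infty(X).\]
\end{definition}

\begin{prop}\label{dual}
If $f$ is tame, then $I_{\lambda,f}(X)=\max_\phi\essinf\Lambda\phi$, where $\phi$ runs over the certificates on $X$.
\end{prop}
\begin{proof}
The certificates form a compact convex set in the product of the weak* topologies. The series defining $\Lambda\phi$ converges in norm, uniformly in $\phi$. So $\nu(\Lambda\phi)$ is affine and continuous in $\phi$, and it is affine in $\nu\in M(X)$.

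Maximizing pointwise, over a countable dense subset of $K_f$ to keep measurability, shows that $D_f(g\nu\|\nu)$ is the supremum of $(g\nu)(\alpha_g)+\nu(\beta_g)$. Hence $h_f(\nu)=\max_\phi\nu(\Lambda\phi)$. Now apply the minimax theorem, and note that $\inf_{\nu\in M(X)}\nu(\psi)=\essinf\psi$ for $\psi\in L^\infty(X)$.
\end{proof}

\section{Applications to Entropy}

\subsection{Amenable actions and amenable pairs - proof of Theorem \ref{A}}

\begin{definition}
We write $X\preceq Y$ if there is a $G$-equivariant, positive, unital linear map $E:L^\infty(X)\to L^\infty(Y)$. We do not require $E$ to be weak* continuous.
\end{definition}

\begin{lemma}\label{order}
The relation $\preceq$ is transitive, and:
\begin{enumerate}
\item $X\preceq G$ for every $X$, and $Y\preceq X$ if $Y$ is a factor of $X$.
\item $X\preceq Y$ if $(X,Y)$ is an amenable pair, and $G\preceq S$ if $S$ is amenable.
\item $G\preceq G/N$ if $N\leq G$ is amenable.
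\end{enumerate}
\end{lemma}
\begin{proof}
For item 1 use $(E\psi)(g)=(g\nu)(\psi)$ with a fixed $\nu\in M(X)$, and composition with the factor map. The first part of item 2 holds by definition, and it gives $G\preceq G\times S\preceq S$. For item 3, let $(E\psi)(gN)$ be the value of a fixed left invariant mean on the function $n\mapsto\psi(gn)$.
\end{proof}

\begin{theorem}\label{main}
Let $(\lambda,f)$ be admissible. If $X\preceq Y$, then $I_{\lambda,f}(X)\leq I_{\lambda,f}(Y)$. In particular, $I_{\lambda,f}(X)=I_{\lambda,f}(Y)$ for every amenable pair $(X,Y)$, and $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for every amenable $S$.
\end{theorem}
\begin{proof}
By Proposition \ref{trunc} we may assume that $f$ is tame. Let $E$ witness $X\preceq Y$, and let $\phi=(\alpha_g,\beta_g)$ be an optimal certificate on $X$. The set $K_f$ is an intersection of countably many closed half-planes, and $E$ preserves affine inequalities. So $E\phi=(E\alpha_g,E\beta_g)$ is a certificate on $Y$. Since $E$ is equivariant and norm continuous,
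\[\Lambda(E\phi)=E(\Lambda\phi)\geq I_{\lambda,f}(X).\]
Proposition \ref{dual} gives the inequality, and Lemma \ref{order} gives the two equalities.
\end{proof}

Together with Proposition \ref{finite}, this proves Theorem \ref{A}.

\subsection{Boundary actions}

For a compact metrizable space $X$ with a continuous $G$-action, let $I^{top}_{\lambda,f}(X)$ be the infimum of $h_{\lambda,f}$ over all Borel probability measures. The next corollary extends the results of \cite{Say} on Gromov boundaries and flag spaces to all admissible pairs.

\begin{corollary}
If $X$ is topologically amenable and $(\lambda,f)$ is admissible, then $I^{top}_{\lambda,f}(X)=I_{\lambda,f}(G)$.
\end{corollary}
\begin{proof}
The inequality $\leq$ follows from \eqref{conv}. For the other, let $\nu$ be a Borel probability measure and take $\sigma$ from Lemma \ref{smooth}. The measure $\sigma*\nu$ is quasi-invariant, so its class is amenable. Hence $I_f(G)\leq h_f(\sigma*\nu)\leq h_f(\nu)+\delta$.
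\end{proof}

If $G$ is amenable, its action on a point shows that the equality in Theorem \ref{A} fails for every non-admissible pair. It can fail for boundary actions too.

\begin{example}\label{sharp}
\normalfont
Let $G=F_2$ and $f(t)=(t-1)^2$. Let $\lambda(g)=c\,|g|^{-2}9^{-|g|}$ for $g\neq e$, where $c$ is a normalizing constant. There are $4\cdot3^{n-1}$ words of length $n$, so $\sum\sqrt{\lambda(g)}=\infty$ and $I_{\lambda,f}(F_2)=\infty$. The uniform measure $\nu$ on $\partial F_2$ satisfies $dg\nu/d\nu\leq3^{|g|}$, so $D_f(g\nu\|\nu)\leq3^{|g|}$. Therefore $h_{\lambda,f}(\nu)\leq\frac{4c}3\sum n^{-2}<\infty$, although $(\partial F_2,\nu)$ is amenable.
\end{example}

\begin{prop}\label{hyp}
Let $G$ be a non-elementary hyperbolic group and $f(t)=t\ln t-t+1$. Then $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for every amenable $S$ and every probability measure $\lambda$.
\end{prop}
\begin{proof}
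By Theorem \ref{A}, it suffices to show that if $h_f(\nu)<\infty$ for some $\nu\in M(S)$, then $I_f(G)<\infty$.

Evaluation along an orbit in $\partial G$, followed by $G\preceq S$, gives an equivariant positive unital map $C(\partial G)\to L^\infty(S)$. As $C(\partial G)$ is separable, this map is an equivariant Markov kernel from $S$ to $\partial G$. The image $\theta$ of $\nu$ is quasi-invariant, and $h_f(\theta)\leq h_f(\nu)$. The support of $\theta$ is invariant, hence infinite. So $\theta^{\otimes3}$ gives positive mass to the space $\Theta$ of distinct triples.

The action on $\Theta$ is proper and cocompact \cite{Bow}. Choose a compact $C\subset\Theta$ with $GC=\Theta$, and send $z\in\Theta$ to the uniform measure on the finite set $\{g:z\in gC\}$. This equivariant kernel maps $\theta^{\otimes3}|_\Theta$ to a strictly positive $\omega\in\ell^1(G)$. Finally, $h_f(\omega)\leq h_f(\theta^{\otimes3})=3h_f(\theta)<\infty$.
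\end{proof}

\section{A non-amenable action via compressions}

We construct an action that admits a non-linear equivariant map to an amenable action, but no linear one.

\subsection{Non-linear Markov operators}

\begin{definition}
A map $R:L^1_+(X)\to L^1_+(Y)$ is a \emph{non-linear Markov operator} if it is order preserving, and $R(tu)=tRu$ and $\|Ru\|=\|u\|$ for all $u$ and all $t\geq0$.
\end{definition}

Such a map satisfies the Crandall--Tartar inequality
\begin{equation}\label{ct}
\|(Ru-Ru')_+\|\leq\|(u-u')_+\| .
\end{equation}
Indeed, $(Ru-Ru')_+\leq R(u\vee u')-Ru'$, and the right side has mass $\|u\vee u'\|-\|u'\|$.

The same argument applies if $R$ is defined only on a dense subcone closed under $\vee$. In that case \eqref{ct} shows that $R$ extends by continuity to $L^1_+(X)$. The extension satisfies \eqref{ct}, so it is order preserving, and hence is a non-linear Markov operator.

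\begin{prop}\label{nonlinear}
Suppose there is a $G$-equivariant non-linear Markov operator $R:L^1_+(X)\to L^1_+(Y)$. Then $I_{\lambda,f}(Y)\leq I_{\lambda,f}(X)$ for every admissible $(\lambda,f)$.
\end{prop}
\begin{proof}
By Proposition \ref{trunc} we may assume that $f$ is tame. Then $f(t)=at+b+\int(t-s)_+\,d\mu(s)$, where $\mu=f''$ is a finite positive measure with compact support in $(0,\infty)$. Consequently
\[D_f(u\|u')=a\|u\|+b\|u'\|+\int\|(u-su')_+\|\,d\mu(s).\]
Homogeneity and \eqref{ct} give $D_f(Ru\|Ru')\leq D_f(u\|u')$. By equivariance, $I_f(Y)\leq h_f(R\nu)\leq h_f(\nu)$ for every $\nu\in M(X)$.
\end{proof}

\subsection{An affine action}

Let $F$ be a free group of rank two, and let $\mathcal E$ be the set of oriented edges of its Cayley tree. The group $F$ acts freely on $\mathcal E$ from the left, with four orbits. Let $\mathcal E_-$ be the set of edges that point towards the vertex $e$. Then $h\mathcal E_-$ is the set of edges that point towards $h$, and so
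\begin{equation}\label{comm}
|h\mathcal E_-\setminus\mathcal E_-|=|\mathcal E_-\setminus h\mathcal E_-|=|h| .
\end{equation}
Fix a non-trivial cyclic group $A$, and a finite quotient $Q$ of $A^2$ of order $q\geq4$. Put
\[N=\bigoplus_{\mathcal E}A^2,\qquad L=N\rtimes F .\]
For finite $K\subset\mathcal E$, define
\[V_K=\big\{v\in Q^{\mathcal E}: v(i)=0\text{ for all }i\in\mathcal E_-\setminus K\big\},\qquad V=\bigcup_KV_K .\]
Then $V$ is a second countable locally compact abelian group, in which each $V_K$, with the product topology, is compact and open. Let $m$ be the Haar measure with $m(V_\emptyset)=1$.

By \eqref{comm}, the formula $(hv)(i)=v(h^{-1}i)$ defines an action of $F$ by automorphisms of $V$. The subgroup $V_\emptyset\cap hV_\emptyset$ has index $q^{|h|}$ in both $V_\emptyset$ and $hV_\emptyset$, so this action preserves $m$. The group $N$ acts by translations, through its image $\bigoplus_{\mathcal E}Q\subset V$. Together these define a measure preserving action of $L$ on $(V,m)$.

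\begin{lemma}\label{nonamen}
The action of $N$ on $V$ is ergodic, and $L\not\preceq V$ as $L$-spaces.
\end{lemma}
\begin{proof}
The image of $N$ is dense in $V$, and translation is weak* continuous on $L^\infty(V)$. So every $N$-invariant function is constant. An $L$-equivariant positive unital map $\ell^\infty(L)\to L^\infty(V)$ would send $\ell^\infty(L/N)$ to $N$-invariant functions. It would thus define an invariant mean on $L/N=F$, which is impossible.
\end{proof}

Without the translations, the action is dissipative:

\begin{lemma}\label{diss}
There is an $F$-equivariant, positive, mass preserving linear map $P:L^1(V)\to\ell^1(F)$.
\end{lemma}
\begin{proof}
Since $[V_K:V_\emptyset]\leq q^{|K|}$, we have $m(V_K\cap hV_K)\leq q^{2|K|-|h|}$. This is summable over $h\in F$, because $q>3$. Put $H_K(v)=\{h\in F:v\in hV_K\}$, so that $H_K(gv)=gH_K(v)$ for $g\in F$. By Borel--Cantelli, $H_K(v)$ is finite for almost every $v\in V_K$. If $H_K(v)$ is non-empty, then $v$ has a translate in $V_K$. So $H_K(v)$ is finite for almost every $v\in V$.

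Fix an exhaustion $K_1\subset K_2\subset\cdots$ of $\mathcal E$. Let $\eta_v$ be the uniform measure on the first non-empty set among the $H_{K_r}(v)$. Then $\eta_{gv}=g\eta_v$, and we set $Pu=\int_V\eta_v\,u(v)\,dm(v)$.
\end{proof}

\subsection{Compressing a density}

The next proposition removes the translations. By Lemma \ref{nonamen}, an $N$-invariant bounded linear map could retain only the total mass of a density.

\begin{prop}\label{compress}
There is a non-linear Markov operator $u\mapsto u^*$ on $L^1_+(V)$ such that
\[(hu)^*=hu^*\quad(h\in F),\qquad (nu)^*=u^*\quad(n\in N).\]
\end{prop}
\begin{proof}
Enumerate $Q=\{c_1,\dots,c_q\}$ with $c_1=0$. For $i\in\mathcal E$, let $Q_i\subset V$ be the subgroup of elements supported at $i$. Each coset of $Q_i$ has $q$ points, and we order them according to their $i$-th coordinate. Let $C_iu$ be obtained from $u$ by rearranging its values on every such coset in non-increasing order. Sorting preserves order, scaling and sums, so $C_i$ is a non-linear Markov operator. Directly from the definition:
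\begin{itemize}
\item[(a)] $hC_i=C_{hi}h$ for $h\in F$.
\item[(b)] If $t$ is translation by an element of $Q_i$, then $C_it=C_i$, and $C_jt=tC_j$ for $j\neq i$.
\end{itemize}

Let $\mathcal D_K$ be the cone of non-negative functions that vanish outside $V_K$ and, on $V_K$, depend only on the coordinates in $K$. These cones increase with $K$. Their union $\mathcal D$ consists of all non-negative, locally constant, compactly supported functions. It is $L$-invariant, closed under $\vee$, and dense in $L^1_+(V)$. We claim:
\begin{itemize}
\item[(c)] If $u\in\mathcal D_K$, then $C_iu\in\mathcal D_K$ for $i\in K$, and $C_iu=u$ for $i\notin K$.
\end{itemize}
The first assertion is clear. If $i\notin K$ and $i\notin\mathcal E_-$, then $u$ is constant on the cosets of $Q_i$. If $i\in\mathcal E_-\setminus K$, then $u$ vanishes on each coset except possibly at its first point. In both cases $u$ is already sorted.

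Free groups are left orderable, and $\mathcal E$ is a union of four copies of $F$. So $\mathcal E$ has an $F$-invariant total order $<$. For $u\in\mathcal D_K$ with $K=\{i_1<\dots<i_r\}$, define
\[u^*=C_{i_r}\cdots C_{i_1}u .\]
Enlarging $K$ does not change $u^*$: by (c), every intermediate function lies in the original $\mathcal D_K$, and the additional operators fix it. Thus $u^*$ is well defined on $\mathcal D$. Any two elements of $\mathcal D$ lie in a common $\mathcal D_K$, so the map preserves order, scaling and mass.

Given $h\in F$, choose $K$ so large that $u\in\mathcal D_K$ and $hu\in\mathcal D_{hK}$. Since $hi_1<\dots<hi_r$, property (a) gives $(hu)^*=hu^*$.

Given a translation $t$ by an element of $Q_i$, choose $K$ containing $i$, so that $tu\in\mathcal D_K$. By (b), $t$ commutes with the operators applied before $C_i$, and is then absorbed by $C_i$. So $(tu)^*=u^*$. These translations generate the action of $N$.

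Finally, extend $u\mapsto u^*$ to $L^1_+(V)$ using \eqref{ct}. Both identities pass to the limit.
\end{proof}

\subsection{Failure of the converse - proof of Theorem \ref{B}}

\begin{theorem}\label{counter}
Suppose that $G$ contains $A\wr F_2$ with $A$ non-trivial. Then there is a standard, ergodic, non-amenable $G$-space $X$ with an invariant $\sigma$-finite measure, such that $I_{\lambda,f}(X)=I_{\lambda,f}(G)$ for every admissible $(\lambda,f)$.
\end{theorem}
\begin{proof}
We may assume that $A$ is cyclic. Choose a subgroup $F\leq F_2$ of rank two and infinite index. Identify eight orbits of $F$ on $F_2$ with two copies of $\mathcal E$. This embeds $L$ in $A\wr F_2$, and so in $G$.

Choose a section $s:G/L\to G$ with $s(L)=e$. Let $X=G/L\times V$ be the induced $G$-space, with action
\[g(c,v)=\big(gc,\ s(gc)^{-1}gs(c)\,v\big).\]
It is ergodic, and it preserves the product of counting measure and $m$.

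Suppose that $X$ is amenable, so that $G\preceq X$. As $L$-spaces we have $L\preceq G$, since there is an $L$-equivariant map $G\to L$. We also have $X\preceq V$ as $L$-spaces, by restriction to the fibre over the trivial coset. Hence $L\preceq V$, contradicting Lemma \ref{nonamen}.

By Lemma \ref{diss} and Proposition \ref{compress}, the formula $Ru=P(u^*)$ defines an $L$-equivariant non-linear Markov operator $L^1_+(V)\to\ell^1_+(L/N)$. The $G$-space induced from $L/N$ is $G/N$. So applying $R$ in each fibre over $G/L$ gives a $G$-equivariant non-linear Markov operator $L^1_+(X)\to\ell^1_+(G/N)$. The group $N$ is abelian. By Lemma \ref{order}, Theorem \ref{main} and Proposition \ref{nonlinear},
\[I_{\lambda,f}(G)\leq I_{\lambda,f}(G/N)\leq I_{\lambda,f}(X)\leq I_{\lambda,f}(G).\qedhere\]
\end{proof}

Abelian groups and free groups are exact, and exactness is closed under extensions \cite[Section 5.1]{BO}. So $\mathbb{Z}/2\wr F_2$ is exact, which completes the proof of Theorem \ref{B}.

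\section{Recovering amenability}

\subsection{Recollection of approximate means}

For finite sets $K,D\subset G$ and a measurable map $\eta:X\to\Prob(D)$, put
\[\Delta_K\eta(x)=\sum_{g\in K}\|\eta(gx)-g\eta(x)\| .\]
We use two known criteria. In both, the infimum is over all $D$ and $\eta$.
\begin{itemize}
\item[(AM)] Fix $\nu\in M(S)$. Then $S$ is amenable if and only if $\inf\int_S\Delta_K\eta\,d\nu=0$ for every finite $K$ \cite[Th\'eor\`eme 3.3]{AD87}.
\item[(EX)] $G$ is exact if and only if, for $X=G$, we have $\inf\sup_x\Delta_K\eta(x)=0$ for every finite $K$. This is the amenability of the action on $\beta G$ \cite{Oz}, \cite[Section 5.1]{BO}.
\end{itemize}
An equivariant positive unital map $E$ can be applied to each coordinate of $\eta$. The result again takes values in $\Prob(D)$. Since $|E\psi|\leq E|\psi|$, we have
\begin{equation}\label{push}
\Delta_K(E\eta)\leq E(\Delta_K\eta).
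\end{equation}

\subsection{Free groups - proof of Theorem \ref{C}}

In this subsection $f(t)=|t-1|$. Thus $D_f(P\|Q)=\|P-Q\|$ and $K_f=\{(a,-a):|a|\leq1\}$.

\begin{theorem}\label{free}
Let $\lambda$ be uniform on $\Sigma=\{a_1^{\pm1},\dots,a_d^{\pm1}\}\subset F_d$. Then $I_{\lambda,f}(F_d)=2-2/d$. An $F_d$-space $S$ is amenable if and only if $I_{\lambda,f}(S)=2-2/d$.
\end{theorem}
\begin{proof}
We have $h_{\lambda,f}(\nu)=\frac1d\sum_i\|a_i\nu-\nu\|$, so we may replace $\lambda$ by the uniform measure on $a_1,\dots,a_d$. A certificate then amounts to functions $\alpha_1,\dots,\alpha_d$ with $|\alpha_i|\leq1$. Put $p_{a_i}=(1+\alpha_i)/2$ and $p_{a_i^{-1}}=1-a_i^{-1}p_{a_i}$. Then
\[\Lambda\phi=\frac1d\sum_{i}(a_i^{-1}\alpha_i-\alpha_i)=2-\frac2d\sum_{s\in\Sigma}p_s .\]
By Proposition \ref{dual}, $I_{\lambda,f}(S)\geq2-2/d$ if and only if there are $p_s\in L^\infty(S)$, for $s\in\Sigma$, with
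\begin{equation}\label{flow}
p_s\geq0,\qquad p_s+sp_{s^{-1}}=1,\qquad\sum_{s\in\Sigma}p_s\leq1 .
\end{equation}

On $F_d$ itself, \eqref{flow} holds when $p_s$ is the indicator of the words beginning with $s$. On the other hand, a ball with $n$ elements spans $n-1$ edges of the tree, so its uniform measure has entropy $2-2(n-1)/(dn)$. This computes $I_{\lambda,f}(F_d)$. Theorem \ref{main} gives the same value for every amenable $S$.

Conversely, suppose that \eqref{flow} holds on $S$. Let $\overline F$ be the compact space of finite and infinite reduced words, and let $[w]$ be the set of words beginning with $w$. The functions $1_{[w]}$, for $w\in F_d$, form a basis of the locally constant functions on $\overline F$. Define a linear map $E$ from this space to $L^\infty(S)$ as follows. Put $E1=1$, and for a reduced word $w=w's$ with $s\in\Sigma$ put
\[E1_{[w]}=w'p_s=1-wp_{s^{-1}} .\]
Subtracting the values of $E$ on the one-letter extensions of $w$ gives
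\[E1_{\{w\}}=w\Big(1-\sum_{t\in\Sigma}p_t\Big)\geq0 ,\]
and this also holds for $w=e$. Every non-negative locally constant function is a non-negative combination of functions $1_{\{w\}}$ and $1_{[w]}$. So $E$ is positive.

Next, $E(g1_{[s]})=gp_s$ for all $g\in F_d$ and $s\in\Sigma$. If $gs$ is reduced, this is the definition. Otherwise $g$ ends with $s^{-1}$, the set $g[s]$ is the complement of $[g]$, and $1-E1_{[g]}=gp_s$. The functions $g1_{[s]}$ span the locally constant functions, so $E$ is equivariant.

For $x\in\overline F$, let $x_k$ be its prefix of length $\min(k,|x|)$. The map $\eta_n(x)=\frac1n\sum_{k=1}^n\delta_{x_k}$ is locally constant, and $\|\eta_n(sx)-s\eta_n(x)\|\leq2/n$ for $s\in\Sigma$. By \eqref{push}, $\Delta_K(E\eta_n)\leq\frac2n\sum_{g\in K}|g|$. So $S$ is amenable by (AM).
\end{proof}

A subgroup $H\leq G$ is \emph{co-amenable} if $\ell^\infty(G/H)$ has a $G$-invariant mean.

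\begin{corollary}\label{coam}
Suppose that $G$ has a co-amenable free subgroup $H$. If $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for all finitely supported $\lambda$, then $S$ is amenable.
\end{corollary}
\begin{proof}
Let $H'$ be generated by finitely many elements of a basis of $H$, and let $\lambda$ be uniform on these elements and their inverses. As an $H'$-space, $G$ has $H'$ as a factor. So $I_{\lambda,f}(S)=I_{\lambda,f}(G)\geq I_{\lambda,f}(H')$, and $S$ is an amenable $H'$-space by Theorem \ref{free}. Every finite subset of $H$ lies in some such $H'$. By (AM), $S$ is an amenable $H$-space.

Let $E_H:L^\infty(H\times S)\to L^\infty(S)$ witness this. For $\psi\in L^\infty(G\times S)$, put
\[\Psi_\psi(gH)=g\,E_H\big((g^{-1}\psi)|_{H\times S}\big)\in L^\infty(S).\]
This is well defined because $E_H$ is $H$-equivariant. It is positive, unital and $L^\infty(S)$-linear in $\psi$, and $\Psi_{g\psi}(c)=g\Psi_\psi(g^{-1}c)$ for $c\in G/H$. Averaging over $c$ with an invariant mean, in the weak* sense, shows that $(G\times S,S)$ is an amenable pair.
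\end{proof}

For tame $f$ the number $I_{\lambda,f}$ is norm continuous in $\lambda$. So when $G$ is finitely generated, it is enough to test generating measures $\lambda$.

\subsection{Matrix-valued numbers and exactness - proof of Theorem \ref{D}}

The numbers $J_c$ determine the relation $\preceq$, for every group.

\begin{prop}\label{matrix}
$X\preceq Y$ if and only if $J_c(X)\leq J_c(Y)$ for all matrices $c$ over $\mathbb{R}G$.
\end{prop}
\begin{proof}
As in Proposition \ref{dual}, the minimax theorem gives
\[J_c(X)=\max_{\|\alpha_i\|_\infty\leq1}\ \sum_j\essinf\sum_{i,g}c_{ij}(g)\,g^{-1}\alpha_i .\]
If $E$ witnesses $X\preceq Y$, then replacing $\alpha_i$ by $E\alpha_i$ gives $J_c(X)\leq J_c(Y)$.

Conversely, assume these inequalities. We look for states $m_\nu$ on $L^\infty(X)$, indexed by $\nu\in M(Y)$, such that
\[m_{g\nu}=gm_\nu,\qquad m_{t\nu+(1-t)\nu'}=tm_\nu+(1-t)m_{\nu'}\qquad(g\in G,\ 0<t<1).\]
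Any finite set of these equations is a linear system with a matrix $c$ over $\mathbb{R}G$. The measures $\nu$ themselves solve it on $Y$, so $J_c(Y)=0$, and therefore $J_c(X)=0$. A weak* cluster point of a minimizing sequence for $J_c(X)$ solves the system in states on $L^\infty(X)$. By compactness, all the equations have a common solution.

For $\psi\in L^\infty(X)$, the function $\nu\mapsto m_\nu(\psi)$ is affine on $M(Y)$ and bounded by $\|\psi\|_\infty$. Every $u\in L^1(Y)$ can be written as $(u_++\epsilon\nu_0)-(u_-+\epsilon\nu_0)$ with $\nu_0\in M(Y)$ and any $\epsilon>0$. So this function extends to a bounded linear functional on $L^1(Y)$, that is, to an element $E\psi\in L^\infty(Y)$. The identity $\nu(E\psi)=m_\nu(\psi)$ shows that $E$ is linear, positive, unital and equivariant.
\end{proof}

We need the following facts from \cite[Sections 2.3, 2.4]{Say}. Let $\nu_n\in M(G)$ satisfy $g\nu_n\leq C_g\nu_n$, with $C_g$ independent of $n$, and let $\mathcal U$ be an ultrafilter on $\mathbb N$. Then the ultralimit $(S,\nu)=\mathcal U\lim(G,\nu_n)$ is a $G$-space. The map $(\psi_n)\mapsto\mathcal U\lim\psi_n$ is an equivariant unital homomorphism from the uniformly bounded sequences in $\ell^\infty(G)$ onto $L^\infty(S)$. It commutes with continuous operations, and $\nu(\mathcal U\lim\psi_n)=\mathcal U\lim\nu_n(\psi_n)$.

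\begin{theorem}\label{exact}
If $G$ is exact, then a $G$-space $S$ is amenable if and only if $J_c(S)=J_c(G)$ for all $c$.

If $G$ is not exact, there is a non-amenable ultralimit $S$ of uniformly quasi-invariant copies of $G$ with $J_c(S)=J_c(G)$ for all $c$, and $I_{\lambda,f}(S)=I_{\lambda,f}(G)$ for all admissible $(\lambda,f)$.
\end{theorem}
\begin{proof}
Since $S\preceq G$ always holds, Proposition \ref{matrix} shows that $J_c(S)=J_c(G)$ for all $c$ if and only if $G\preceq S$. This relation holds for amenable $S$. If $G$ is exact, it implies amenability by (EX), \eqref{push} and (AM), as is known from \cite{BEW}.

Suppose that $G$ is not exact, and fix an exhaustion $D_1\subset D_2\subset\cdots$ of $G$ by finite sets. By (EX), there are $K$ and $\epsilon>0$ such that $\sup_x\Delta_K\eta(x)\geq2\epsilon$ for all $n$ and all $\eta\in\Prob(D_n)^G$. For a finitely supported probability measure $\kappa$ on $G$, the number $\kappa(\Delta_K\eta)$ is continuous and convex in $\eta$, and it is affine in $\kappa$. The set $\Prob(D_n)^G$ is compact and convex. By the minimax theorem there is such a measure $\kappa_n$ with
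\[\kappa_n(\Delta_K\eta)\geq\epsilon\qquad\text{for all }\eta\in\Prob(D_n)^G .\]

Choose $\omega\in M(G)$ with $g\omega\leq C_g\omega$ for all $g$, for instance as in \eqref{harnack}. Put $\nu_n=\omega*\kappa_n$. Then $g\nu_n\leq C_g\nu_n$ and $\nu_n\geq\omega(e)\kappa_n$. Let $(S,\nu)$ be the ultralimit of $(G,\nu_n)$ along a non-principal ultrafilter $\mathcal U$. Constant sequences show that $G\preceq S$. This gives the equalities for $J_c$, and by Theorem \ref{main} those for $I_{\lambda,f}$.

Let $\eta:S\to\Prob(D)$ be measurable, with $D$ finite. Lift its coordinates to sequences, and compose with a continuous retraction of $\mathbb{R}^D$ onto $\Prob(D)$. This gives maps $\eta_n:G\to\Prob(D)$ with $\eta=\mathcal U\lim\eta_n$. Since $D\subset D_n$ for large $n$,
\[\int_S\Delta_K\eta\,d\nu=\mathcal U\lim\nu_n(\Delta_K\eta_n)\geq\omega(e)\,\epsilon .\]
By (AM), $S$ is not amenable.
\end{proof}

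Together with the implication $1\Rightarrow3$ from \cite[Section 5.2]{Say}, this proves Theorem \ref{D}.

\section{Further questions and outlook}

\subsection{Groups for which entropy detects amenability}

Theorems \ref{B}, \ref{C} and \ref{D} do not classify the groups for which the numbers $I_{\lambda,f}$ detect amenability. Such a group must be exact and must not contain $A\wr F_2$ with $A$ non-trivial. A co-amenable free subgroup is sufficient. We do not know what happens in between.

\begin{problem}
Do the numbers $I_{\lambda,f}$ detect amenability for all hyperbolic groups? Do they detect it for $F_2\times F_2$, or for $SL_3(\mathbb{Z})$?
\end{problem}

\subsection{A single measure}

The proof of Proposition \ref{matrix} compares several measures at once. An intermediate invariant uses a single measure, but any number of its translates.

\begin{problem}
Let $G$ be exact. Suppose that for every finite $K\subset G$ and every sublinear $\Phi:\mathbb{R}^K\to\mathbb{R}$, the infimum of $\int\Phi\big((dg\nu/d\nu)_{g\in K}\big)\,d\nu$ over $M(S)$ equals the infimum over $M(G)$. Must $S$ be amenable?
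\end{problem}

\end{document}
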